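\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[round]{natbib}
\usepackage{hyperref}
\setlist{noitemsep}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\title{Multidimensional Delegation with General Principal Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

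\begin{document}
\maketitle

\begin{abstract}
\citet{K} characterizes optimal mechanisms for multidimensional delegation when the principal's payoff has the same curvature as the agent's. We remove this restriction. For any continuous payoff of the principal that is differentiable in the action, we give necessary and sufficient conditions for a possibly stochastic mechanism to be optimal. Under Kleiner's standing regularity assumptions, the conditions can be checked one pooling region at a time if the mechanism is deterministic, if the state is one-dimensional, or if the principal's value of lotteries varies regularly with the state. Some such restriction is needed. In every dimension above one, there is a smooth and strongly concave payoff for which the convexity constraint binds at an optimal mechanism that pools no types. We apply the results to intervals and convex delegation sets.
\end{abstract}

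\section{Introduction}

A principal who cannot use transfers has two ways to discipline a better-informed agent: she can forbid actions, and she can make them risky. The value of the second instrument depends on how much she dislikes the risk herself.

\citet{K} characterizes the optimal mechanisms, with multidimensional states and actions, when the two parties dislike risk equally, so that their payoffs differ by a term linear in the action.\footnote{Numbered results of \citet{K} refer to the September 2026 version.} His Theorem 1 says that a mechanism is optimal exactly when a convex-order comparison holds on almost every pooling region, or \emph{pool}. For other concave payoffs, his Theorem 2 gives a condition that is only sufficient and covers only deterministic mechanisms. This leaves two questions. What is the exact optimality condition for general payoffs? And can it still be checked pool by pool?

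We answer both. Theorem~\ref{thm:main} characterizes optimality for every mechanism, without assuming that the principal's payoff is concave or that the density is smooth. An explicit formula gives the principal's marginal cost of hurting the agent through risk, for each action and state. A mechanism is optimal if and only if it uses the cheapest lotteries and solves the linear delegation problem defined by these costs.

For the second question, we work under regularity assumptions implied by Kleiner's. Optimality can be checked pool by pool in three cases:
\begin{itemize}
\item for all mechanisms, if the principal's value of lotteries satisfies a Lipschitz condition (Theorem~\ref{thm:regular}, which contains Kleiner's Theorem 1);
\item for all payoffs, if the mechanism is deterministic (Theorem~\ref{thm:det});
\item for all mechanisms and payoffs, if the state is one-dimensional (Proposition~\ref{prop:one}).
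\end{itemize}
One might expect the same for all mechanisms, payoffs and dimensions. Theorem~\ref{thm:counter} shows that this is false in every dimension above one, even with a uniform state, a quadratic agent, and an infinitely differentiable payoff whose Hessian is arbitrarily close to the agent's.

An example shows what the exact conditions add. Let the state $s$ be uniform on $[0,1]$. The agent's loss from action $a$ is $(a-s)^2$, and the principal's is $|a-s+\beta|^r$, where $0<\beta<1/2$ and $r>1$. For $r=2$ it is well known that a cap is optimal. For $r\ne2$, the ratio of the two curvatures has infimum zero, and the sufficient conditions built on this infimum fail. We find that interval delegation is optimal among all mechanisms if and only if $2\le r\le3$.

Section~\ref{sec:model} describes the model, Section~\ref{sec:lotteries} the cheapest lotteries, and Section~\ref{sec:optimal} the optimal mechanisms. Proofs not given in the text are in Appendix~\ref{app}.

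\paragraph{Related Literature}
The delegation problem goes back to \citet{H}. In one dimension, \citet{AM}, \citet{KM} and \citet{KZ} give optimality conditions for quadratic or equally curved payoffs. \citet{AB} allow general concave payoffs and summarize relative concavity by a single constant; see also \citet{KKV} for veto bargaining and \citet{ABC} for sufficient conditions beyond intervals. Our Corollary~\ref{cor:interval} has the form of the Amador--Bagwell conditions, with a function in place of their constant. In several dimensions, \citet{F} solves a normal-quadratic case.

The closest paper is \citet{K}. We take from it the model, the description of feasible indirect utilities, the form of the pool conditions, and a rule for assigning kinks to pools. For quadratic payoffs with a constant weight matrix, Kleiner also identifies the cheapest lotteries and obtains the inequality in Theorem~\ref{thm:main}(b). His pool conditions for that case are shown only to be sufficient.

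Convex-order conditions on pools originate with \citet{RC} and are developed by \citet{DDT} and \citet{MRZ}. These arguments need the derivative of the objective to be a measure, which can fail here. We instead differentiate along perturbations of the menu, adapting a device from optimal transport \citep{G}. Optimizing over lotteries with given moments is a standard concavification step, as in \citet{KG}. Multipliers for convexity constraints are described by \citet{L} and \citet{CL}. The multiplier in Theorem~\ref{thm:counter} has the form identified by Lions, and we build it from two classical tools, Riesz products and high-frequency expansions.

\section{Model}\label{sec:model}

The agent privately observes a state $s$. It has distribution $F$, with density $f$, on a compact convex set $S\subseteq\R^n$ with nonempty interior. His payoff from action $a\in\R^n$ is
\[
u_A(a,s)=a\cdot s+b(a).
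\]
The function $b$ is strictly concave and differentiable, and $h(s):=\max_a u_A(a,s)$ exists for every $s\in\R^n$. It follows that $h$ is strictly convex and superlinear. The principal's payoff $u_P(a,s)$ is continuous, and differentiable in $a$.

A \emph{mechanism} $m$ is a Borel map from $S$ to lotteries over $\R^n$ such that expected actions and payoffs are finite and $u_P(m(s),s)$ is $F$-integrable. Payoffs of lotteries are expected payoffs. The mechanism is \emph{incentive compatible} if $u_A(m(s),s)\ge u_A(m(s'),s)$ for all $s,s'\in S$. It is \emph{optimal} if it maximizes the principal's expected payoff among incentive-compatible mechanisms.

Some results use the following condition, which is implied by the standing assumptions in Section 5 of \citet{K}.

\begin{assumption}\label{ass:concave}
The density $f$ is Lipschitz on $S$. The payoff $u_P$ is concave in $a$, and $\nabla_a u_P$ is Lipschitz in $s$, uniformly over bounded sets of actions.
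\end{assumption}

Kleiner's Theorem 1 requires in addition \emph{equal curvature}: $u_P(a,s)=a\cdot g(s)+b(a)$ for a continuously differentiable $g$.

\paragraph{Discussion}
Optimality always refers to the class of all stochastic mechanisms. A delegation set that violates our conditions may still be the best deterministic mechanism. Also, an indifferent agent reports truthfully. Types in one pool may therefore receive different lotteries that the agent values equally but the principal does not.

\section{Characterizing efficient lotteries}\label{sec:lotteries}

The agent cares about a lottery $\nu$ only through its \emph{moments} $y(\nu):=(\E_\nu[a],\E_\nu[b(a)])$. These range over
\[
K:=\{(p,q)\in\R^n\times\R: q\le b(p)\}.
\]
Indeed, the even lottery on $p\pm te_1$ has moments $(p,q)\in K$ for a unique $t\ge0$, which is continuous in $(p,q)$. We call it the \emph{benchmark lottery}.

The \emph{indirect utility} of an incentive-compatible mechanism is $U(s):=\sup_{s'\in S}u_A(m(s'),s)$, defined for all $s\in\R^n$. A function $V:\R^n\to\R$ is \emph{feasible} if it is convex and $V\le h$. For locally Lipschitz $v$, write
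\[
y_v(s):=\big(\nabla v(s),\,v(s)-s\cdot\nabla v(s)\big).
\]

\begin{lemma}[{\citealp[Lemma 1 and its proof]{K}}]\label{l:feasible}
The indirect utility $U$ of an incentive-compatible mechanism $m$ is feasible, and $y(m(s))=y_U(s)$ for almost every $s\in S$. Conversely, let $V$ be feasible and $p(s)\in\partial V(s)$. Then $(p(s),V(s)-s\cdot p(s))\in K$, and every mechanism whose lotteries have these moments is incentive compatible.
\end{lemma}

Given the moments, the principal can choose the lottery freely. Her value is
\[
W(y,s):=\sup\{u_P(\nu,s):y(\nu)=y\}\in(-\infty,+\infty],\qquad y\in K.
\]
It is concave in $y$, and the benchmark lottery bounds it below on bounded sets.

To describe the maximizers, define the \emph{relative curvature}
\begin{equation}\label{eq:kappa}
\kappa(a,s):=\inf_{a'\ne a}
\frac{u_P(a,s)+\nabla_a u_P(a,s)\cdot(a'-a)-u_P(a',s)}
{b(a)+\nabla b(a)\cdot(a'-a)-b(a')}\in[-\infty,\infty).
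\end{equation}
Suppose a small probability is moved to $a'$, and $a$ is adjusted to keep the mean fixed. To first order, the numerator is the principal's loss and the denominator is the agent's. So $\kappa(a,s)$ is her lowest cost per unit of his utility. When it is finite, let
\[
g(a,s):=\nabla_a u_P(a,s)-\kappa(a,s)\nabla b(a),\qquad z(a,s):=\big(g(a,s),\kappa(a,s)\big).
\]
A lottery is \emph{efficient at $s$} if $z(\cdot,s)$ is finite and constant on its support. We call the common value its \emph{weights}.

\begin{lemma}\label{l:lottery}
Fix $s$ and a lottery $\nu$ with moments $y$. Let $y'\in\interior K$, and let $W'$ be the one-sided derivative of $W(\cdot,s)$ at $y$ in the direction $y'-y$.
\begin{enumerate}[(i)]
\item An action $a$ maximizes $a'\mapsto u_P(a',s)-g\cdot a'-\kappa b(a')$ if and only if $\kappa\le\kappa(a,s)$ and $g=\nabla_a u_P(a,s)-\kappa\nabla b(a)$. If there is also a second maximizer, then $(g,\kappa)=z(a,s)$.
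\item If $\nu$ is efficient with weights $z$, then $u_P(\nu',s)-u_P(\nu,s)\le z\cdot(y(\nu')-y)$ for every lottery $\nu'$, and $W'=z\cdot(y'-y)$.
\item If $W(\cdot,s)$ is finite and $\nu$ attains $W(y,s)$ but is not efficient, then $W'=+\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The formula for $g$ is the first-order condition. Given this formula, $a$ is at least as good as $a'$ exactly when $\kappa$ is at most the ratio in \eqref{eq:kappa}. A tie makes the ratio equal to $\kappa$.

(ii) and (iii) The inequality in (ii) follows from (i). It implies that $W(\cdot,s)$ is finite and that $\nu$ attains $W(y,s)$. In both cases, therefore, $(g,\kappa)$ is a supergradient of $W(\cdot,s)$ at $y$ exactly when every action in $\supp\nu$ is a maximizer in (i). By \citet[Theorems 23.2--23.3]{R}, $W'$ is the infimum of $(g,\kappa)\cdot(y'-y)$ over these supergradients, and is $+\infty$ if there are none.

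By (i), a supergradient exists only if $\nu$ is efficient, which proves (iii). If $\nu$ is efficient and nondegenerate, $z$ is the only supergradient. If $\nu$ is concentrated on $a$ and $y'=(p',q')$, each supergradient satisfies
\[
(g,\kappa)\cdot(y'-y)=\nabla_a u_P(a,s)\cdot(p'-a)-\kappa\,\big[b(a)+\nabla b(a)\cdot(p'-a)-q'\big].
\]
The bracket is positive, so the infimum is attained at $\kappa=\kappa(a,s)$.
\end{proof}

\section{Characterizing optimal mechanisms}\label{sec:optimal}

Throughout, $m$ is an incentive-compatible mechanism, $U$ is its indirect utility, and $X:=\{s\in\R^n:U(s)=h(s)\}$ is the \emph{contact set}. Expected actions are subgradients of $U$ on $S$ and hence bounded. Thus $U$ is Lipschitz on $\R^n$ and $X$ is compact.

\subsection{Optimal mechanisms}

We say that $m$ \emph{uses efficient lotteries} if $m(s)$ is efficient at $s$ for $F$-almost every $s$ and its weights $z_m(s)=(g_m(s),\kappa_m(s))$ are $F$-integrable. Its \emph{virtual value} is then the following linear functional on locally Lipschitz functions:
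\begin{equation}\label{eq:mu}
\mu_m(v):=\int z_m\cdot y_v\dd F=\int\Big[\kappa_m(s)v(s)+\big(g_m(s)-\kappa_m(s)s\big)\cdot\nabla v(s)\Big]\dd F(s).
\end{equation}
We identify measures with the functionals they induce, and write $\alpha\le_{cx}\beta$ if $\alpha(c)\le\beta(c)$ for every convex $c\in C^1(\R^n)$. For measures and for $\mu_m$, mollification extends such an inequality to all convex $c$.

\begin{theorem}\label{thm:main}
The following are equivalent.
\begin{enumerate}[(a)]
\item The mechanism $m$ is optimal.
\item It uses efficient lotteries, and $\mu_m(V-U)\le0$ for every feasible $V$.
\item It uses efficient lotteries, and there is a finite nonnegative measure $\gamma$ on $X$ with $\mu_m\le_{cx}\gamma$ and $\mu_m(U)=\gamma(U)$.
\end{enumerate}
\end{theorem}

The inequality in (b) says that $m$ would remain optimal if the principal's payoff were replaced by $a\cdot g_m(s)+\kappa_m(s)b(a)$. The weights are computed from \eqref{eq:kappa}, so (b) contains no unknown multiplier.

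\subsection{Checking optimality pool by pool}

Let $P:=\bigcup_{s\in S}\partial U(s)$, a compact set. For $p\in P$, let $\ell_p$ be the supporting affine function of $U$ with slope $p$. It depends continuously on $p$, and $U=\max_{p\in P}\ell_p$. The \emph{pool} of $p$ is the closed convex set
\[
Q_p:=\{s\in\R^n:U(s)=\ell_p(s)\}.
\]
Pools overlap only at kinks of $U$. Since $h$ is strictly convex, $Q_p$ contains at most one contact point, denoted $x_p$.

We say that $m$ passes the \emph{pool test} if it uses efficient lotteries and
\begin{equation}\label{eq:test}
\mu_m(v)\le0\quad\text{for all locally Lipschitz $v$ that are convex on each pool and $\le0$ on $X$.}
\end{equation}
Every $V-U$ with $V$ feasible is such a function, so passing the test implies optimality. The converse is the substantive claim. It says that the principal would gain nothing even if perturbations had to be convex only within pools.

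The next two theorems prove this converse and make the test explicit. They write $\mu_m=\int\mu_p\dd\pi(p)$, where $\mu_p$ involves only the pool $Q_p$, and require
\begin{equation}\label{eq:pool}
\mu_p(1)\ge0\quad\text{and}\quad\mu_p\le_{cx}\delta_p\qquad\text{for $\pi$-almost every $p$.}
\end{equation}
Here $\delta_p$ is the point mass of size $\mu_p(1)$ at $x_p$, or zero if $Q_p$ has no contact point.

\paragraph{Arbitrary mechanisms.}
We first require of $W$ the Lipschitz property that Assumption~\ref{ass:concave} requires of $u_P$.

\begin{assumption}\label{ass:regular}
For each bounded $Y\subseteq\interior K$ there is a constant $C$ such that, for all $y,y'\in Y$ and $s,s'\in S$,
\[
|W(y,s)-W(y',s)-W(y,s')+W(y',s')|\le C\norm{y-y'}\norm{s-s'}.
\]
\end{assumption}

\begin{example}
Assumption~\ref{ass:regular} holds in the following cases, where all functions of $s$ are Lipschitz.
\begin{enumerate}[(a)]
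\item $u_P=a\cdot\theta(s)+k_1(s)b(a)+k_2(s)c(a)$, with $k_1,k_2\ge0$ and $c$ any differentiable concave function. Then $W=p\cdot\theta(s)+k_1(s)q+k_2(s)W_c(y)$, where $W_c$ is the value for the payoff $c$. It is Lipschitz on bounded subsets of $\interior K$ by Step 1 of the proof of Theorem~\ref{thm:regular}.
\item $b=-\norm a^2/2$ and $u_P=a\cdot\theta(s)-\frac12a\cdot A(s)a$, with $A(s)$ symmetric and positive semidefinite. Then $W=u_P(p,s)-\lambda_{\min}(A(s))[b(p)-q]$, as in \citet[Proposition 2]{K}.
\item $b=-\norm a^2/2$ and $u_P=-L(\frac12\norm{a-\theta(s)}^2)$, with $L\in C^2$ increasing and convex. Then $W=-L(\frac12\norm{\theta(s)}^2-p\cdot\theta(s)-q)$. Jensen's inequality gives this bound, and a two-point lottery on a sphere around $\theta(s)$ attains it.
\end{enumerate}
\end{example}

We assign kinks to pools by Kleiner's rule. Fix $\hat s\in\interior S$, and let $T(s)$ be the element of least norm among the minimizers of $p\cdot(s-\hat s)$ over $\partial U(s)$. The map $T:S\to P$ is Borel.

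\begin{theorem}\label{thm:regular}
Suppose Assumptions~\ref{ass:concave} and~\ref{ass:regular} hold and $m$ uses efficient lotteries. Then $\mu_m$ is a finite signed measure on $S$. Let $\pi$ be the image of $|\mu_m|$ under $T$, and let $\mu_p$ be the conditional measures of $\mu_m$ given $T=p$. Then optimality, the pool test, and \eqref{eq:pool} are equivalent.
\end{theorem}

Under equal curvature, $z(a,s)=(g(s),1)$ and every lottery is efficient. Theorem~\ref{thm:regular} then reduces to Theorem 1 of \citet{K}.

\paragraph{Deterministic mechanisms.}
Now drop Assumption~\ref{ass:regular}, and suppose $m$ assigns the action $a(s)$ to type $s$. The pool of $a(s)$ has the contact point $x(s):=-\nabla b(a(s))$, the type whose ideal action is $a(s)$. Formula \eqref{eq:mu} becomes
\begin{equation}\label{eq:det}
\mu_m(v)=\mu^0(v)+\int\kappa_m\,\cE v\dd F,
\end{equation}
where
\[
\mu^0(v):=\int\nabla_a u_P(a(s),s)\cdot\nabla v(s)\dd F(s),\qquad
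\cE v(s):=v(s)+\nabla v(s)\cdot(x(s)-s).
\]
The function $\kappa_m$ is an infimum and need not be regular enough to integrate by parts. But $\cE$ differentiates only along pools, so the second term can be conditioned as it stands.

We will show that $\mu^0$ is a measure. A \emph{division} of $\mu^0$ among pools is a finite signed measure $\alpha$ on the compact set $\Gamma:=\{(p,s)\in P\times S:s\in Q_p\}$ whose marginal on $S$ is $\mu^0$. If $U$ has no kink on $S$, the division is unique. Given $\alpha$, let $\pi$ be the marginal of $|\alpha|$ on $P$ plus the distribution of $a(s)$. Let $\alpha_p$ and $F_p$ be the conditional measures, relative to $\pi$, of $\alpha$ given $p$ and of $F$ given $a(s)=p$. Set
\begin{equation}\label{eq:detpool}
\mu_p(v):=\int v\dd\alpha_p+\int\kappa_m\,\cE v\dd F_p.
\end{equation}

\begin{theorem}\label{thm:det}
Suppose Assumption~\ref{ass:concave} holds and $m$ is deterministic. Then $m$ uses efficient lotteries and $\mu^0$ is a finite signed measure on $S$. The following are equivalent: $m$ is optimal; $m$ passes the pool test; for some division of $\mu^0$, the functionals \eqref{eq:detpool} satisfy \eqref{eq:pool}.
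\end{theorem}

Kleiner's Theorem 2 uses the constant $\inf_{a,s}\kappa(a,s)$ where we use $\kappa(a(s),s)$. The constant can understate the cost of risk, and Section~\ref{sec:example} shows that his condition is not necessary.

\paragraph{One-dimensional states.}
Here neither assumption is needed.

\begin{proposition}\label{prop:one}
If $n=1$, then $m$ is optimal if and only if it passes the pool test.
\end{proposition}

\subsection{Optimal delegation sets}

To \emph{delegate to} $A\subseteq S$ is to let the agent choose among the ideal actions of the types in $A$.

\begin{corollary}\label{cor:interval}
Let $S=[\underline s,\overline s]$ and $\underline s\le s_1<s_2\le\overline s$. Let $m$ delegate to $[s_1,s_2]$, and write $w(s):=\partial_a u_P(a(s),s)$. Then $m$ is optimal if and only if $\kappa_m$ and $w$ are $F$-integrable and
\begin{enumerate}[(i)]
\item $N(t):=\int_{\underline s}^t\kappa_m\dd F-w(t)f(t)$ agrees almost everywhere on $(s_1,s_2)$ with a nondecreasing function with values in $[0,\int\kappa_m\dd F]$;
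\item $\int_t^{\overline s}w\dd F\le(t-s_2)\int_t^{\overline s}\kappa_m\dd F$ for $t\in[s_2,\overline s]$, with equality at $s_2$;
\item $\int_{\underline s}^tw\dd F\ge(t-s_1)\int_{\underline s}^t\kappa_m\dd F$ for $t\in[\underline s,s_1]$, with equality at $s_1$.
\end{enumerate}
\end{corollary}

The next result extends Corollary 4 of \citet{K} to general concave payoffs. The indirect utility has no kinks in this case, so the division is unique.

\begin{corollary}\label{cor:convex}
Suppose Assumption~\ref{ass:concave} holds and $b(a)=-\norm a^2/2$. Let $m$ delegate to a closed convex set $A\subseteq S$ with nonempty interior and differentiable boundary. Then $m$ is optimal if and only if
\begin{enumerate}[(i)]
\item the measure $\mu^0+\kappa_mF$ is nonnegative on $\interior A$;
\item for $\pi$-almost every $p\in\bd A$, we have $\mu_p(1)\ge0$ and
\[
\int(\norm{s-p}-t)^+\dd\alpha_p(s)\le t\int_{\norm{s-p}>t}\kappa_m(s)\dd F_p(s)
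\]
for all $t\ge0$, with equality at $t=0$.
\end{enumerate}
\end{corollary}

\subsection{The uniform example}\label{sec:example}

Let $s$ be uniform on $[0,1]$, $b(a)=-a^2/2$ and $u_P=-|d|^r$, where $d:=a-s+\beta$, $0<\beta<1/2$ and $r>1$. Then $w=-r|d|^{r-2}d$.

There is only one candidate interval. The best single action is $1/2-\beta$, and delegating to $[0,1/2-\beta]$ does strictly better. For a nondegenerate interval we use Corollary~\ref{cor:interval}. The equality in (iii) forces $s_1=0$. The upper bound in (i) rules out $s_2=1$. The equality in (ii) then gives $s_2=1-2\beta$.

\textbf{Exponents $r<2$.} The ratio in \eqref{eq:kappa} is nonnegative and tends to zero as $a'\to\infty$. Hence $\kappa_m=0$ and $N=r\beta^{r-1}>0$, so (i) fails.

\textbf{Exponents $r\ge2$.} If $\kappa=r|d|^{r-2}$, both $d$ and $-d$ maximize $x\mapsto-|x|^r+\kappa x^2/2$. By Lemma~\ref{l:lottery}(i), $\kappa_m=r|d|^{r-2}$ whenever $d\ne0$. Thus $N(t)=r\beta^{r-2}(t+\beta)$ is positive and increasing, and
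\[
N(s_2)-\int\kappa_m\dd F=r\beta^{r-1}\,\frac{r-3}{r-1}.
\]
So (i) holds exactly when $r\le3$. After the substitution $d=\beta x$, condition (ii) reads
\[
\int_{-1}^{\tau}|x|^{r-2}(x+1-\tau)\dd x\ge0\qquad\text{for }\tau\in[-1,1].
\]
For $\tau\le0$ the integrand is nonnegative. For $\tau\ge0$ the integral equals
\[
\frac{(1-\tau)(1+\tau^{r-1})}{r-1}-\int_\tau^1x^{r-1}\dd x.
\]
When $2\le r\le3$, this is nonnegative by the trapezoid bound for the convex function $x^{r-1}$.

Interval delegation is therefore optimal exactly when $2\le r\le3$. For $2<r\le3$, the constant $\inf\kappa$ is zero, and (i) fails if it replaces $\kappa_m$. The cap is then optimal although it violates the sufficient conditions of \citet{AB} and \citet{K}.

\subsection{When does the pool test fail?}

Theorem~\ref{thm:regular} cannot dispense with Assumption~\ref{ass:regular}, Theorem~\ref{thm:det} does not extend to all mechanisms, and Proposition~\ref{prop:one} does not extend to any higher dimension.

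\begin{theorem}\label{thm:counter}
Let $n\ge2$ and $b(a)=-\norm a^2/2$, and let $F$ be uniform on $S=[0,9]\times\{s'\in\R^{n-1}:\norm{s'}\le1\}$. For every $\epsilon\in(0,1)$ there is a payoff $u_P\in C^\infty(\R^n\times S)$, with $\norm{D_a^2u_P+I}\le\epsilon$ everywhere, for which some optimal mechanism has an indirect utility that is strictly convex on $S$ and fails the pool test.
\end{theorem}

Equal curvature is the case $D_a^2u_P=-I$. The virtual value of the mechanism we construct is proportional to
\begin{equation}\label{eq:target}
v\mapsto\int v\dd\gamma-\int\partial_{22}v\dd\rho,
\end{equation}
where $\gamma\ge0$ lives on the contact set. The measure $\rho\ge0$ is nonzero and lives on a compact null set on which $D^2U=0$. The convexity constraint binds on this set, and $\rho$ is its multiplier. Yet no two types receive the same expected action.

\subsection{Proof sketch}

For Theorem~\ref{thm:main}, an optimal $U$ maximizes the concave functional $\int W(y_V(s),s)\dd F$, and Lemma~\ref{l:lottery} identifies its directional derivative.

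To isolate pools, take a feasible $V$ and a weight $\psi(p)\in[0,1]$. Change the menu so that an agent who selects item $p$ is allowed, with probability $t\psi(p)$, to choose from the menu of $V$ instead. The resulting indirect utility
\[
\max_{p\in P}\big[\ell_p+t\psi(p)(V-\ell_p)\big]
\]
is feasible. Away from kinks, its derivative at $t=0$ is $\psi(\nabla U)(V-U)$. Since $\psi$ is arbitrary, optimality yields one inequality per pool, provided the limit can be passed through $\mu_m$. This is possible when $\mu_m$ is a measure, and also when its remaining derivatives point along pools, as in \eqref{eq:det}.

For Theorem~\ref{thm:counter}, we repeatedly clear thin strips, almost parallel to the second axis, from the support of a density, and we place the curvature of $U$ in those strips. The limit is $\rho$. The strips are so thin that $\partial_{22}\rho$ can be generated by continuous weights in \eqref{eq:mu}. We then choose a smooth payoff that has these weights.

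\section{Conclusion}

Equal curvature is not needed for an exact characterization of optimal delegation mechanisms. It suffices to price risk by \eqref{eq:kappa} at the actions the mechanism uses. The reduction to individual pools is more fragile: it holds in the three cases above and fails in general.

The lotteries in Theorem~\ref{thm:counter} have at most two outcomes and bounded variances, but their supports are not uniformly bounded. We do not know whether the pool test can fail at an optimum when payoffs are smooth and supports are uniformly bounded. We have also not treated outside options.

\appendix
\section{Omitted proofs}\label{app}

We use two facts repeatedly.

\emph{Minimax.} Consider a convex family of continuous affine functions on a compact convex set. If each is nonpositive somewhere, then all are nonpositive at a common point \citep{Fan}. We apply this to sets of measures with the weak$^*$ topology.

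\emph{Small steps.} Let $V$ be feasible and Lipschitz, and let $c$ be convex and Lipschitz with $c<V$ on $\{V=h\}$. Then $V+t(c-V)$ is feasible for small $t>0$. Indeed, on the closed set $\{c\ge V\}$, the function $h-V$ is positive, continuous and superlinear, so it exceeds a positive multiple of $c-V$.

Restricting attention to Lipschitz convex test functions loses nothing. Infimal convolution with a large multiple of the norm makes a convex function Lipschitz, leaves it unchanged on a given ball, and preserves differentiability.

\subsection{The general characterization}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{(c) implies (b).} For feasible $V$, we have $\mu_m(V)\le\gamma(V)\le\gamma(U)=\mu_m(U)$.

\emph{(b) implies (a).} Let $\tilde m$ be incentive compatible with indirect utility $V$. Lemmas~\ref{l:feasible} and~\ref{l:lottery}(ii) give $u_P(\tilde m(s),s)-u_P(m(s),s)\le z_m(s)\cdot y_{V-U}(s)$ for $F$-almost every $s$. The right side integrates to $\mu_m(V-U)\le0$.

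\emph{(a) implies (b).} For feasible $V$, let $\Phi(V):=\int W(y_V(s),s)\dd F$. We first show that the optimal payoff is at least $\Phi(V)$. The mean of $(a,b(a),u_P(a,s))$ under any lottery lies in the convex hull of these vectors. By Carath\'eodory's theorem, the supremum defining $W$ can thus be taken over lotteries with at most $n+3$ atoms. By \citet[Propositions 7.47 and 7.50]{BS}, the supremum of a Borel function over the sections of a Borel set is universally measurable and has universally measurable approximate maximizers. So we can measurably select lotteries with moments $y_V(s)$ that pay at least $\min\{W(y_V(s),s)-\epsilon,1/\epsilon\}$.

Fix a Borel selection from $\partial V$, and substitute the corresponding benchmark lottery on a suitable null set and wherever the selected lottery pays more than $j$. By Lemma~\ref{l:feasible}, the result is an incentive-compatible mechanism. Letting $j\to\infty$ and then $\epsilon\to0$ proves the claim.

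It follows that $m(s)$ attains $W(y_U(s),s)$ almost everywhere and that $\Phi(V)\le\Phi(U)<\infty$ for all feasible $V$. In particular $\Phi(U-1)<\infty$. For almost every $s$, then, $W(\cdot,s)$ is finite at an interior point of $K$, and hence on $K$ by concavity.

Fix a feasible $V$ and $\epsilon>0$, and put $v:=V-\epsilon-U$. Then $y_U+y_v\in\interior K$ almost everywhere. For $t\in(0,1]$, the quotients
\[
\frac{W(y_U(s)+ty_v(s),s)-W(y_U(s),s)}{t}
\]
are integrable, have nonpositive integrals, and increase as $t\downarrow0$. By monotone convergence, their limit is integrable and has nonpositive integral. By Lemma~\ref{l:lottery}(iii), $m(s)$ is efficient almost everywhere, and by part (ii) the limit is $z_m\cdot y_v$. Taking $V=U$ shows that $\kappa_m$ is integrable. Taking $V(s)=U(s)+s_i-C$, which is feasible for large $C$, shows that each coordinate of $g_m$ is integrable. Letting $\epsilon\to0$ in $\mu_m(v)\le0$ gives (b).

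\emph{(b) implies (c).} Taking $V=U-1$ gives $\mu_m(1)\ge0$. Let $c$ be convex and Lipschitz. If $X\ne\emptyset$, take a small step towards $c-\max_X(c-U)-\epsilon$ and let $\epsilon\to0$. This yields
\[
\mu_m(c-U)\le\mu_m(1)\max_X(c-U).
\]
By minimax, a single nonnegative measure $\gamma$ on $X$ of mass $\mu_m(1)$ satisfies $\mu_m(c-U)\le\gamma(c-U)$ for all such $c$. If $X=\emptyset$, a small step towards $c$ gives the same with $\gamma=0$. The choices $c=0$ and $c=2U$ give $\mu_m(U)=\gamma(U)$, and then $\mu_m\le_{cx}\gamma$.
\end{proof}

\subsection{The pool conditions}

Let $\lambda$ be Lebesgue measure on $S$ plus surface measure on $\bd S$. Let $Y\subseteq K$ be the convex hull of the compact set $\{(p,U(s)-s\cdot p):(p,s)\in\Gamma\}$.

\begin{lemma}\label{l:measure}
Suppose $f$ is Lipschitz on $S$.
\begin{enumerate}[(i)]
\item Let $w(\cdot,s)$ be concave and differentiable on a fixed neighborhood of $Y$, with $\nabla_yw$ bounded by $C_0$ and $C_0$-Lipschitz in $s$. Then $z(s):=\nabla_yw(y_U(s),s)$ satisfies
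\begin{equation}\label{eq:lower}
\int z\cdot y_v\dd F\ge-C\int v\dd\lambda\qquad\text{for all smooth }v\ge0,
\end{equation}
where $C$ depends only on $C_0$, $f$ and $S$.
\item If a bounded $z$ satisfies \eqref{eq:lower}, there is a finite signed measure $\beta\ge-C\lambda$ on $S$ with $\int z\cdot y_v\dd F=\int v\dd\beta$ for all locally Lipschitz $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $J(s)$ be the linear map $p\mapsto(p,-s\cdot p)$ and let $\xi:=J^\top z$, so that $z\cdot y_v=\xi\cdot\nabla v+z_{n+1}v$. Suppose first that $U$ is smooth and that $w$ is smooth in $y$ with bounded second derivatives. Then $Dy_U=J\,D^2U$, the field $\xi$ is Lipschitz, and
\[
\diver\xi=\tr\big[(J^\top D_y^2w\,J)\,D^2U\big]+O(1).
\]
The last term comes from the direct dependence on $s$ and is bounded in terms of $C_0$ and $S$. The trace is nonpositive, because its first factor is negative semidefinite and its second is positive semidefinite. So $\diver(f\xi)$ is bounded above, and the divergence theorem gives \eqref{eq:lower}.

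In general, mollify $U$, and mollify $w$ in $y$. This preserves convexity, concavity and the constant $C_0$. The resulting fields converge to $z$ boundedly and almost everywhere, since a differentiable concave function is continuously differentiable.

(ii) Adding $C\lambda$ gives a nonnegative distribution supported in $S$, which is a finite measure. Mollification extends the identity to locally Lipschitz $v$.
\end{proof}

For a function $\Psi$ on $P\times\R^n$, write $\hat\Psi(s):=\sup\{\Psi(p,s):s\in Q_p\}$.

\begin{lemma}\label{l:perturb}
Let $\Psi$ be bounded on bounded sets and convex in $s$. For $t>0$, set
\[
U_t:=\sup_{p\in P}[\ell_p+t\Psi(p,\cdot)],\qquad v_t:=(U_t-U)/t.
\]
Then $U_t$ is convex, $v_t$ is convex on each pool, and $v_t$ is bounded on bounded sets uniformly in $t$. If $\Psi(\cdot,s)$ is upper semicontinuous, then $v_t(s)\to\hat\Psi(s)$ as $t\downarrow0$.
\end{lemma}

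\begin{proof}
The convexity claims are immediate. Since $v_t=\sup_p[\Psi(p,\cdot)-(U-\ell_p)/t]$, we have $\hat\Psi\le v_t\le\sup_p\Psi(p,\cdot)$. A maximizer $p_t$ at $s$ satisfies $U(s)-\ell_{p_t}(s)=O(t)$, so every limit point $p$ has $s\in Q_p$. Hence $\limsup v_t(s)\le\limsup\Psi(p_t,s)\le\hat\Psi(s)$.
\end{proof}

\begin{lemma}\label{l:single}
Let $\mu_p$ and $\pi$ be as in Theorem~\ref{thm:regular} or~\ref{thm:det}. If $\int\psi(p)\,\mu_p(V-\ell_p)\dd\pi(p)\le0$ for every continuous $\psi:P\to[0,1]$ and every feasible $V\in C^1$, then \eqref{eq:pool} holds.
\end{lemma}

\begin{proof}
For each $V$ we get $\mu_p(V-\ell_p)\le0$ for almost every $p$. The feasible functions in $C^1(\R^n)$ have a countable dense subset, and $\mu_p$ is continuous on $C^1(\R^n)$. So one null set serves for all $V$. Fix $p$ outside it. Taking $V=\ell_p-1$ gives $\mu_p(1)\ge0$.

Let $c\in C^1$ be convex and Lipschitz. If $x_p$ exists, it is the only point where $\ell_p=h$. A small step from $\ell_p$ towards $\ell_p+c-c(x_p)-\epsilon$, with $\epsilon\to0$, gives $\mu_p(c)\le\mu_p(1)c(x_p)$. Otherwise $\ell_p<h$, and a small step towards $\ell_p+c$ gives $\mu_p(c)\le0$.
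\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
\emph{Step 1: supergradients of $W$ are bounded.} By Jensen's inequality, $W((p,q),s)\le u_P(p,s)$, so $W$ is bounded on bounded sets. Suppress $s$, and let $(g,\kappa)$ be a supergradient at $(p,q)\in\interior K$. Comparing with the points $(p,b(p))$ and $(p,q-1)$ gives $0\le\kappa\le W(p,q)-W(p,q-1)$. Comparing with $(p\pm e_i,b(p\pm e_i))$ then bounds $g$. The bounds are uniform in $s$ and over bounded subsets of $\interior K$. This step does not use Assumption~\ref{ass:regular}.

\emph{Step 2: $\mu_m$ is a measure.} Let $W_\delta(y,s)$ be the average of $W(y-\delta e_{n+1}-\delta^2\omega,s)$ against a smooth probability density for $\omega$ in the unit ball. Since $b$ is locally Lipschitz, these arguments lie in $\interior K$ when $\delta$ is small and $y$ is within $\delta^2$ of $Y$. By Step 1 and Assumption~\ref{ass:regular}, Lemma~\ref{l:measure}(i) applies to $W_\delta$ with a constant independent of $\delta$.

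We claim that $\nabla_yW_\delta(y_U(s),s)\to z_m(s)$ for $F$-almost every $s$. Fix $s$ such that $m(s)$ is efficient and has moments $y:=y_U(s)$. The gradient is an average of supergradients $z_\delta$ of $W(\cdot,s)$ at points $y_\delta=y-\delta e_{n+1}+O(\delta^2)$. It suffices to show that every limit $(g,\kappa)$ of such supergradients equals $z_m(s)$. For all $y'\in K$,
\[
W(y',s)\le W(y_\delta,s)+z_\delta\cdot(y'-y_\delta)\le W(y,s)+z_m(s)\cdot(y_\delta-y)+z_\delta\cdot(y'-y_\delta).
\]
In the limit, $(g,\kappa)$ is a supergradient at $y$, so the actions in $\supp m(s)$ are maximizers in Lemma~\ref{l:lottery}(i). Taking $y'=y$ and dividing by $\delta$ gives $\kappa\ge\kappa_m(s)$. That lemma now forces $(g,\kappa)=z_m(s)$.

So $z_m$ is bounded and satisfies \eqref{eq:lower}. Hence $\mu_m$ is a measure whose negative part is absolutely continuous with respect to $\lambda$.

\emph{Step 3: kinks.} Call $s\in S$ \emph{good} if $U$ is differentiable at $s$, or if $s\in\bd S$ and $\partial U(s)$ is a segment parallel to an outward normal $\mathbf n$. By Rademacher's theorem, applied in the interior and along the boundary, $\lambda$-almost every $s$ is good; compare \citet{K} and \citet{MRZ}. We claim that
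\begin{equation}\label{eq:good}
\partial U(s)\cap T(S)=\{T(s)\}\qquad\text{for every good }s.
\end{equation}
Only the boundary case needs proof. Since $\mathbf n\cdot(s-\hat s)>0$, any other element of the intersection has the form $T(s')=T(s)+r\mathbf n$ with $r>0$ and $s'\in S$. Then
\[
0\le\ell_{T(s')}(s')-\ell_{T(s)}(s')=r\,\mathbf n\cdot(s'-s)\le0.
\]
So $T(s)\in\partial U(s')$ and $(T(s')-T(s))\cdot(s'-\hat s)=r\,\mathbf n\cdot(s-\hat s)>0$. This contradicts the definition of $T(s')$.

\emph{Step 4: optimality implies \eqref{eq:pool}.} Fix $\psi$ and $V$ as in Lemma~\ref{l:single}, a compact set $P_1\subseteq T(S)$, and $C\ge\max_{P\times S}|V(s)-\ell_p(s)|$. Let
\[
\Psi(p,\cdot):=\psi(p)(V-\ell_p)\ \text{ for }p\in P_1,\qquad\Psi(p,\cdot):=-C\ \text{ otherwise.}
\]
This is upper semicontinuous in $p$ for each $s\in S$, and $U_t$ is feasible for $t\le1$. Theorem~\ref{thm:main} and Lemma~\ref{l:perturb} give $\int\hat\Psi\dd\mu_m\le0$. We have $\Psi(T(s),s)\le\hat\Psi(s)$ on $S$, with equality at good points by \eqref{eq:good}. The negative part of $\mu_m$ is concentrated on good points, so $\int\Psi(T(s),s)\dd\mu_m\le0$.

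By Lusin's theorem, $T$ is continuous on compact sets whose complements have arbitrarily small $|\mu_m|$-measure. Taking their images as $P_1$ gives $\int\psi(T(s))[V(s)-U(s)]\dd\mu_m\le0$. Lemma~\ref{l:single} applies.

\emph{Step 5: \eqref{eq:pool} implies the pool test.} Let $v$ be as in \eqref{eq:test}, and let $B$ be a closed ball containing $S\cup X$. The restriction of $v$ to $Q_p\cap B$ is convex and Lipschitz, so it extends to a convex Lipschitz function on $\R^n$. Thus $\mu_p(v)\le\delta_p(v)\le0$ for almost every $p$, and integration gives \eqref{eq:test}. The pool test implies optimality by Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Concavity gives $\kappa_m\ge0$, and the choice $a'=a+e_1$ in \eqref{eq:kappa} bounds $\kappa_m$ above by a constant $k$. So $m$ uses efficient lotteries. Let $\mu^1(v):=\int\cE v\dd F$. Lemma~\ref{l:measure}, applied to $w=u_P(p,s)$ and to $w=b(p)-q$, shows that $\mu^0$ and $-\mu^1$ are finite signed measures. Write $e(s):=x(s)-s$ and
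\[
\cE\Psi(s):=\Psi(a(s),s)+\nabla_s\Psi(a(s),s)\cdot e(s).
\]

\emph{Step 1: a limit inequality.} Let $\Psi$ be convex in $s$, with $\Psi$ and $\nabla_s\Psi$ jointly continuous, and let $v_t$ be as in Lemma~\ref{l:perturb}. We claim that, for bounded measurable $\phi\ge0$,
\begin{equation}\label{eq:limsup}
\limsup_{t\downarrow0}\int\phi\,\cE v_t\dd F\le\int\phi\,\cE\Psi\dd F.
\end{equation}
Fix $\tau\in(0,1)$. The segment from $s$ to $x(s)$ lies in $Q_{a(s)}$, where $v_t$ is convex. Hence, almost everywhere,
\[
\cE v_t(s)\le v_t(s)+\frac{v_t(s+\tau e(s))-v_t(s)}{\tau}.
\]
Any pool that contains $s+\tau e(s)$ contains the whole segment. So if $U$ is differentiable at $s$, both $s$ and $s+\tau e(s)$ belong only to $Q_{a(s)}$. By Lemma~\ref{l:perturb}, the right side converges boundedly to the same expression with $\Psi(a(s),\cdot)$ in place of $v_t$. Integrating and letting $\tau\to0$ proves \eqref{eq:limsup}.

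\emph{Step 2: dividing $\mu^1$.} With $\phi=1$, \eqref{eq:limsup} gives $\int\hat\Psi\dd\mu^1\le\int\cE\Psi\dd F$. Adding $C\norm s^2$ to $\Psi$ changes both sides equally, so the inequality holds for every $\Psi\in C_c^\infty(\R^{2n})$. Applying it to $\Psi$ and $-\Psi$ gives
\[
\Big|\int\cE\Psi\dd F\Big|\le|\mu^1|(S)\max_\Gamma|\Psi|.
\]
By the Riesz representation theorem, there is a finite signed measure $\alpha^1$ on $\Gamma$ with $\int\Psi\dd\alpha^1=\int\cE\Psi\dd F$. Its marginal on $S$ is $\mu^1$. By approximation, the identity also holds for finite sums of products of a continuous function of $p$ and a $C^1$ function of $s$.

\emph{Step 3: optimality implies \eqref{eq:pool}.} Let $\bar\mu:=\mu^0+k\mu^1$, so that
\[
\mu_m(v)=\int v\dd\bar\mu-\int(k-\kappa_m)\,\cE v\dd F.
\]
Consider the convex cone of finite sums $\Psi(p,\cdot)=\sum_i\psi_i(p)(V_i-\ell_p)$, with $\psi_i\ge0$ continuous and $V_i\in C^1$ feasible. For small $t$, each $\ell_p+t\Psi(p,\cdot)$ is a convex combination of feasible functions. So $U_t$ is feasible and $\mu_m(v_t)\le0$. By \eqref{eq:limsup},
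\[
\int\hat\Psi\dd\bar\mu\le\int(k-\kappa_m)\,\cE\Psi\dd F.
\]
Let $\mathcal A$ be the set of signed measures on $\Gamma$ with marginal $\bar\mu$ and total variation at most $|\bar\mu|(S)$. It is compact and convex. Sending each $s$ measurably to a pair $(p,s)$ that attains $\hat\Psi(s)$ produces $\bar\alpha\in\mathcal A$ with $\int\Psi\dd\bar\alpha=\int\hat\Psi\dd\bar\mu$. By minimax, a single $\bar\alpha\in\mathcal A$ satisfies $\int\Psi\dd\bar\alpha\le\int(k-\kappa_m)\cE\Psi\dd F$ on the whole cone. Then $\alpha:=\bar\alpha-k\alpha^1$ is a division of $\mu^0$, and
\[
\int\Psi\dd\alpha+\int\kappa_m\,\cE\Psi\dd F\le0
\]
on the cone. Lemma~\ref{l:single} applies.

\emph{Step 4: \eqref{eq:pool} implies the pool test.} Let $v$ be as in \eqref{eq:test}. For almost every $p$, it is differentiable $F_p$-almost everywhere, and $\mu_m(v)=\int\mu_p(v)\dd\pi$. Fix such a $p$ at which \eqref{eq:pool} holds. Let $c$ be a convex Lipschitz extension of $v$ from $Q_p\cap B$, with $B$ as in the previous proof. If $Q_p$ has no contact point, then $F_p=0$, and $\mu_p(v)=\mu_p(c)\le0$.

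Otherwise, let $\tilde c$ be the mollification of $c$ at scale $\tau^2$, and let $c_\tau(s):=\tilde c(s+\tau(x_p-s))$. These smooth convex functions converge to $c$ uniformly on $B$ as $\tau\to0$. For $F_p$-almost every $s$, with $e=x_p-s$, convexity gives
\[
\nabla c_\tau(s)\cdot e\ge(1-\tau)\frac{\tilde c(s+\tau e)-\tilde c(s)}{\tau}\ge\frac{v(s+\tau e)-v(s)}{\tau}-O(\tau)\ge\nabla v(s)\cdot e-O(\tau),
\]
uniformly in $s$. Since $\kappa_m\ge0$, we obtain $\mu_p(v)\le\liminf_\tau\mu_p(c_\tau)\le\delta_p(v)\le0$. Integration gives the pool test, which implies optimality.
\end{proof}

\subsection{One dimension and delegation sets}

Let $n=1$, and suppose $m$ uses efficient lotteries. Let $\gamma$ be a nonnegative measure on $X$ of mass $\mu_m(1)$. Extend $f$ by zero, and define
\[
\Lambda:=\gamma-\mu_m,\qquad D(t):=\gamma((t,\infty))-\int_t^\infty\kappa_m\dd F-[g_m(t)-\kappa_m(t)t]f(t).
\]
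The function $D$ is integrable with compact support, and Fubini's theorem gives $\Lambda(v)=\int v'D\dd t$. Hence
\[
M(t):=\Lambda((\cdot-t)^+)=\int_t^\infty D(u)\dd u
\]
is absolutely continuous. It has compact support exactly when $\Lambda$ vanishes on affine functions, and then $\Lambda(c)=\int M\dd c'$ for convex $c$. So $\gamma$ satisfies Theorem~\ref{thm:main}(c) if and only if
\begin{equation}\label{eq:M}
M\ge0,\qquad M\text{ has compact support},\qquad\int M\dd U'=0.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:one}]
Let $m$ be optimal, and take $\gamma$ satisfying \eqref{eq:M}. Then $U$ is affine on each component $J$ of the open set $\{M>0\}$, so $J$ lies in a pool. Also $D=-M'$ vanishes almost everywhere on $\{M=0\}$. For $v$ as in \eqref{eq:test},
\[
\Lambda(v)=-\sum_J\int_Jv'M'\dd t=\sum_J\int_JM\dd v'\ge0.
\]
Thus $\mu_m(v)\le\gamma(v)\le0$. The converse follows from Theorem~\ref{thm:main}.
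\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:interval}]
The integrability condition says that $m$ uses efficient lotteries. Both $X$ and the support of $\mathrm dU'$ equal $[s_1,s_2]$. By \eqref{eq:det}, condition (ii) says that $M(t)\ge0$ for $t\ge s_2$, with equality at $s_2$. Condition (iii) says that $\Lambda((t-\cdot)^+)\ge0$ for $t\le s_1$, with equality at $s_1$. On $(s_1,s_2)$ we have $D(t)=N(t)-\gamma([s_1,t])$. So (i) says that $\gamma$ can be chosen to make $M$ constant on $[s_1,s_2]$.

If \eqref{eq:M} holds, then $M=0$ on $[s_1,s_2]$ and $M(t)=\Lambda((t-\cdot)^+)$ for all $t$, which gives (i)--(iii). Conversely, choose $\gamma$ by (i). Then $M=0$ on $[s_1,s_2]$ by (ii), and (iii) gives
\[
\Lambda(\cdot-s_1)=M(s_1)-\Lambda((s_1-\cdot)^+)=0.
\]
So $\Lambda$ vanishes on affine functions, and the inequalities in (ii) and (iii) yield \eqref{eq:M}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:convex}]
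Each type chooses his projection onto $A$. The pools are the singletons in $\interior A$ and the outward normal rays, and $x_p=p$. On singletons, \eqref{eq:pool} only requires nonnegative mass, which is (i).

On a ray, $\mu_p(c)$ depends only on the restriction of $c$ to that ray. Write the restriction as a function of $r=\norm{s-p}$. Then
\[
c(r)=c(0)+c'(0)r+\int_0^\infty(r-t)^+\dd c'(t),\qquad\cE c=c(0)-\int_0^\infty t\,\mathbf 1_{\{r>t\}}\dd c'(t).
\]
Let $\Delta(t)$ be the left side of the inequality in (ii) minus its right side. We obtain
\[
\mu_p(c)-\delta_p(c)=c'(0)\Delta(0)+\int_0^\infty\Delta(t)\dd c'(t).
\]
Here $c'(0)$ is any real number and $\mathrm dc'$ is any locally finite, atomless, nonnegative measure. Since $\Delta$ is right-continuous, \eqref{eq:pool} on the rays is equivalent to (ii). Theorem~\ref{thm:det} completes the proof.
\end{proof}

\subsection{The counterexample}

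\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Here $h(s)=\norm s^2/2$. Fix $\omega\in C_c^\infty((1/2,2))$ with $\omega(t)\le t^2/2$ and $\omega(1)=1/2$. Fix $\delta>0$ with $2\delta+3\delta\max|\omega''|\le\epsilon$. Let $\norm{\cdot}_k$ be the largest supremum norm of the derivatives of order at most $k$ on a fixed ball containing $S$ in its interior. Let $B:=(7,8)\times\{\norm{s'}<1\}$.

\emph{Step 1: a starting utility.} Choose a smooth $\phi$ with $\phi(r)=r^2/2$ on $[0,1]$, and with $0<\phi''<1$ and $\phi'<2$ on $(1,\infty)$. Then $H(s):=\phi(\norm s)$ is smooth and strictly convex, $0\le H\le2\norm s$, and $H<h$ outside the closed unit ball. Let $\ell(s):=6s_1-20$, so that $\ell\le h-2$. Choose a smooth convex $\theta$ with $\theta(t)=t^+$ for $|t|\ge1$, and set
\[
U_0:=\ell+\theta(H-\ell).
\]
This function is smooth, convex and Lipschitz. It equals $H$ on $\{s_1\le3\}$ and $\ell$ on $B$, and it is at most $\max\{H,\ell+1\}$. So $U_0=h$ on the closed unit ball, which contains the face $S\cap\{s_1=0\}$, and $U_0<h$ elsewhere.

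\emph{Step 2: an induction.} Fix a smooth $1$-periodic $\chi\ge0$ with mean one that vanishes on $[0,1/2]$. Let $j(k)$ cycle through $2,\dots,n$. Start from $\rho_0\in C_c^\infty(B)$ with $\rho_0\ge0$ and $\int\rho_0=2$. For an even integer $N_k\ge2k^2$ and a number $\epsilon_k>0$, both chosen below, define
\[
\varphi_k(s):=N_ks_1-ks_{j(k)},\qquad\rho_k:=\rho_{k-1}\,\chi(\varphi_k),\qquad U_k:=U_{k-1}+\epsilon_k\Theta_k(\varphi_k).
\]
Here $\Theta_k$ vanishes to the left of $5N_k/2$, satisfies $\Theta_k''(t)=\chi(t+1/2)$ on $[5N_k/2,10N_k]$, and is affine to the right. It is smooth, convex and Lipschitz. Let $Z_k:=\supp\rho_k$ and
\[
L_k\psi:=\psi-\diver[\psi\,(\nabla U_k-s)].
\]
We choose $N_k$, a smooth function $\kappa_k$ supported in $Z_{k-1}$, and $\epsilon_k$ such that
\begin{enumerate}[(A)]
\item $|\int\rho_k-\int\rho_{k-1}|\le2^{-k}$, and the volume of $Z_k$ is at most $2/3$ that of $Z_{k-1}$;
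\item $|\kappa_k|\le2^{-k}\delta$, and $r_k:=L_{k-1}\kappa_k+\partial_{22}(\rho_k-\rho_{k-1})$ satisfies $\norm{r_k}_k\le2^{-k}$;
\item $U_k-U_{k-1}\le2^{-k-1}(h-U_0)$ on $\R^n$, $\norm{U_k-U_{k-1}}_k\le2^{-k-2}$, and the field $\zeta_k:=(\kappa_1+\dots+\kappa_k)\nabla(U_k-U_{k-1})$ satisfies $\norm{\zeta_k}_k\le2^{-k}$.
\end{enumerate}
Suppose the earlier stages are complete, and write $N=N_k$. As $N\to\infty$, a bounded measurable $1$-periodic function of $\varphi_k$ converges weakly to its mean. Applying this to $\chi$ and to the indicator of $[1/2,1]+\mathbb Z$ gives (A) for large $N$.

For (B), call $w(s,\tau)$ a \emph{profile} if it is smooth, is $1$-periodic with mean zero in $\tau$, and vanishes for $s\notin Z_{k-1}$. Write $w^N(s):=w(s,Ns_1)$. By (C) at earlier stages, $s_1-\partial_1U_{k-1}\ge3/4$ on $B$. So for every profile $w$ there is a profile $\mathcal Iw$ with $(s_1-\partial_1U_{k-1})\,\partial_\tau\mathcal Iw=w$. Let $L_{k-1}$ act on profiles through the variable $s$; the result is again a profile. The chain rule gives
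\begin{equation}\label{eq:chain}
L_{k-1}\big[(\mathcal Iw)^N\big]=Nw^N+(L_{k-1}\mathcal Iw)^N.
\end{equation}
Define profiles, independent of $N$, by
\[
w_0:=-\partial_{22}\big[\rho_{k-1}(s)\big(\chi(\tau-ks_{j(k)})-1\big)\big],\qquad w_{i+1}:=-L_{k-1}\mathcal Iw_i.
\]
Then $w_0^N=-\partial_{22}(\rho_k-\rho_{k-1})$. Set $\kappa_k:=\sum_{i=0}^kN^{-i-1}(\mathcal Iw_i)^N$. By \eqref{eq:chain}, the sum $L_{k-1}\kappa_k$ telescopes, leaving $r_k=-N^{-k-1}w_{k+1}^N$. Both $\sup|\kappa_k|$ and $\norm{r_k}_k$ are $O(1/N)$, so (B) holds for large $N$.

Finally, $\Theta_k(\varphi_k)$ is Lipschitz and vanishes for $\norm s\le2$, while $h-U_0$ is positive and superlinear on $\{\norm s\ge2\}$. So (C) holds for small $\epsilon_k$.

\emph{Step 3: the limit.} Define
\[
U:=\lim_kU_k,\quad Z:=\bigcap_kZ_k,\quad\kappa:=1+\sum_k\kappa_k,\quad r:=\sum_kr_k,\quad\zeta:=\sum_k\zeta_k.
\]
The set $Z\subset B$ is compact and null. The functions $U$, $r$ and $\zeta$ are smooth near $S$, and $|r|\le1$. The function $\kappa$ is continuous, satisfies $|\kappa-1|\le\delta$, and is smooth off $Z$, where its series is locally finite. By (A), a subsequence of $\rho_k$ converges weakly$^*$ to a nonnegative measure $\rho$ on $Z$ of mass at least one.

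The function $U$ is convex, and $U_0\le U\le(h+U_0)/2$. So it is feasible, equals $h$ on $S\cap\{s_1=0\}$, and is below $h$ on $B$. Since $D^2U_0=0$ on $B$ and $\Theta_k''(\varphi_k)=0$ on $Z_k$, we have $D^2U=0$ on $Z$.

Moreover, $U$ is strictly convex on $S$. On $\{s_1\le3\}$, it inherits this from $U_0$. Consider a nondegenerate segment in $S\cap\{s_1\ge3\}$, and let $u$ be the difference of its endpoints. Along the segment, $\varphi_k$ takes values in $[5N_k/2,10N_k]$. The numbers $|\varphi_k(u)|$ are unbounded: if $u_1\ne0$, because $N_k\ge2k^2$; and if $u_1=0$, because $j(k)$ visits every other coordinate infinitely often. Once $|\varphi_k(u)|\ge1$, the function $\Theta_k(\varphi_k)$ is not affine on the segment, so neither is $U$.

For smooth $v$, integration by parts gives
\[
\int\kappa_k\,[v+(\nabla U_{k-1}-s)\cdot\nabla v]\dd s=\int r_kv\dd s-\int(\rho_k-\rho_{k-1})\,\partial_{22}v\dd s.
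\]
Sum over $k$ and use $\sum_k\kappa_k\nabla(U-U_{k-1})=\zeta$. With $G_0:=\nabla U-s+\zeta-(\partial_2\rho_0)e_2$, this yields
\[
\int_S\kappa\,[v+(\nabla U-s)\cdot\nabla v]\dd s=\int_S\big[(1+r)v+G_0\cdot\nabla v\big]\dd s-\int\partial_{22}v\dd\rho.
\]
Let $\eta(s):=\int_{s_1}^9(1+r(t,s'))\dd t\ge0$, and let $\gamma$ be the measure with density $\eta$ on the face $S\cap\{s_1=0\}$. Then $\int_S(1+r)v\dd s=\int v\dd\gamma+\int_S\eta\,\partial_1v\dd s$. Define the smooth field $G:=-G_0-\eta e_1$ and set $g:=G+\kappa\nabla U$. We conclude that
\begin{equation}\label{eq:identity}
\int_S\big[\kappa v+(g-\kappa s)\cdot\nabla v\big]\dd s=\int v\dd\gamma-\int\partial_{22}v\dd\rho.
\end{equation}

\emph{Step 4: the mechanism.} The function $\sigma^2(s):=2[u_A(\nabla U(s),s)-U(s)]$ is smooth, and it is nonnegative by Lemma~\ref{l:feasible}. Write $\Delta:=U-U_0$, so that $|\Delta|\le1/4$ and $\norm{\nabla\Delta}\le1/4$ on $S$. On $B$,
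\[
\sigma^2/2=2+(s-6e_1)\cdot\nabla\Delta-\norm{\nabla\Delta}^2/2-\Delta\ge1/2.
\]

Choose a smooth $d\ge0$ that vanishes exactly on $Z$ and is such that $\kappa d$ is smooth. To obtain it, take countably many smooth bump functions $\beta_i\ge0$, compactly supported off $Z$, whose positivity sets cover $\R^n\setminus Z$. Put $d:=\sum_ic_i\beta_i$, with $c_i>0$ so small that this series and $\sum_ic_i\kappa\beta_i$ converge uniformly with all derivatives.

For $s\in S\setminus Z$, define
\[
R:=d+\sigma^2/d,\qquad a^0:=\nabla U-d\,e_1,\qquad a^1:=a^0+R\,e_1.
\]
Let $m(s)$ assign $a^1$ with probability $d/R$ and $a^0$ otherwise. This lottery has mean $\nabla U$ and total variance $d(R-d)=\sigma^2$, so its moments are $y_U(s)$. On $Z$, use the benchmark lottery with moments $y_U(s)$. By Lemma~\ref{l:feasible}, $m$ is incentive compatible, and its indirect utility agrees with $U$ on $S$.

\emph{Step 5: the payoff.} Let $\bar\kappa:=1+2\delta$, so that $\delta\le\bar\kappa-\kappa\le3\delta$. The field $\tilde G:=G+\bar\kappa\nabla U-(\bar\kappa-\kappa)d\,e_1$ is smooth. Define
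\[
u_P(a,s):=a\cdot\tilde G(s)-\frac{\bar\kappa}{2}\norm a^2+(\bar\kappa-\kappa(s))\,R(s)^2\,\omega\!\left(\frac{a_1-a^0_1(s)}{R(s)}\right),
\]
where the last term is zero for $s\in Z$. This is smooth off $\R^n\times Z$. As $s$ approaches $Z$, we have $R\ge1/d\to\infty$ while $a^0$ stays bounded. So the last term vanishes in a neighborhood of each point of $\R^n\times Z$, and $u_P$ is smooth everywhere. Differentiating twice in $a$ gives $\norm{D_a^2u_P+I}\le2\delta+3\delta\max|\omega''|\le\epsilon$. In particular $|u_P|\le C(1+\norm a^2)$, so the payoff from $m$ is integrable.

For $s\notin Z$ we have $\tilde G=g+(\bar\kappa-\kappa)a^0$, and therefore
\[
u_P(a,s)-g\cdot a-\kappa b(a)=(\bar\kappa-\kappa)\left[\frac{\norm{a^0}^2}{2}-\frac{\norm{a-a^0}^2}{2}+R^2\,\omega\!\left(\frac{a_1-a^0_1}{R}\right)\right].
\]
By the choice of $\omega$, the distinct actions $a^0$ and $a^1$ both maximize this expression. By Lemma~\ref{l:lottery}(i), $m$ uses efficient lotteries and $z_m=(g,\kappa)$.

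\emph{Step 6: conclusion.} By \eqref{eq:identity}, $\mu_m$ equals \eqref{eq:target} divided by the volume of $S$. The measure $\gamma$ is nonnegative and lives on the contact set, $\rho$ is nonnegative, and $\partial_{22}U=0$ on $Z$. So Theorem~\ref{thm:main}(c) holds, and $m$ is optimal.

Take $v\in C_c^\infty(B)$ equal to $-s_2^2$ near $Z$. It vanishes on the contact set. Pools are convex and $U$ is strictly convex on $S$, so every pool that meets $B$ is a single point. On all other pools $v=0$. Thus $v$ is admissible in \eqref{eq:test}. But $\mu_m(v)$ is a positive multiple of $\rho(Z)>0$, so $m$ fails the pool test.
\end{proof}

\end{document}
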